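\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ek}{\mathrm{e}_k}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the linear constraints on partial diffraction amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Kalugin and Katz, the partial diffraction amplitudes of a tiling of finite local complexity form a cycle on its prototile space. A short proof is given: the oriented tiles of a single tiling have zero boundary, and the amplitude is a linear functional which turns translations into phase factors. The constraints for families of Bragg peaks then follow from Cramer's rule.
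\end{abstract}

\section{Introduction}

A point pattern of finite local complexity can be described as a decorated tiling of a $d$-dimensional Euclidean space $E$, its admissible local configurations being recorded in the way the prototiles are glued together. Kalugin and Katz \cite{KK} found that this gluing alone restricts the pure point diffraction, whatever the long-range order may be. Their main theorem says that the partial amplitudes of a Bragg peak form a cycle in a finite chain complex built from the prototiles. We give a simpler proof of this theorem and of its two corollaries, in the same generality. Definitions are taken from \cite{KK}, but no result of that paper is used in the proofs.

For $k\in E^*$ and $u\in E$, write $\ek(u)=\exp(-2\pi\ii k\cdot u)$. Informally, the amplitude of a point set $\Lambda\subset E$ at the wave vector $k$ is
\begin{equation}
\label{eq:naive}
\lim_{R\to\infty}\frac{1}{\mathrm{vol}(K_R)}\sum_{y\in\Lambda\cap K_R}\ek(y),
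\end{equation}
where $K_R$ is the ball of radius $R$ about the origin. This quantity is additive in $\Lambda$, and shifting $\Lambda$ by $u$ multiplies it by $\ek(u)$. Any linear relation between translates of point sets therefore yields a relation between their amplitudes. A tiling supplies such a relation, since each $(d-1)$-dimensional face occurs twice, with opposite signs, in the boundaries of the tiles. The amplitude of this relation turns out to be, term by term, the equation to be proved.

The original proof also rests on the two sides of a face, in a manner its authors compare to Kirchhoff's law. It works, however, with values of the amplitudes inside the cells. To compare them, it superposes all prototiles that can be attached to a face, intersects those lying on each side, chooses auxiliary points in the two resulting polyhedra, and transports the amplitudes to these points with their phases. Here the amplitude is defined for arbitrary translates, so the cancellation takes place on the face itself and does not involve $k$. The auxiliary construction disappears, as do the eigendistributions and spectral projectors through which \cite{KK} gains access to the amplitudes. For $k=0$ and a constant eigenfunction, the theorem reduces to the known switching rules for tile frequencies \cite{BBG,CGG}, and our argument can be read as a twisted version of the Ruelle--Sullivan construction \cite{RS} behind them. Writing a tiling as a linear identity and passing to Fourier space is also a standard device for translational tilings \cite{Kol}.

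Section \ref{sec:model} recalls the model, and Section \ref{sec:partial} expresses the amplitudes through a linear functional. The main theorem (Theorem \ref{thm:main}) is proved in Section \ref{sec:single}, and its consequence for a subspace of wave vectors (Corollary \ref{cor:smooth}) in Section \ref{sec:subspace}. Section \ref{sec:example} shows the argument in one dimension.

\section{The model}
\label{sec:model}

The local rules are encoded in a flat-branched semi-simplicial complex $(B,E,\rho)$ \cite{KK,KK19}. Here $B$ is a finite semi-simplicial set of dimension $d$. It consists of sets $B_0,\dots,B_d$ of prototiles, with union $B_\bullet$, and of face maps $\delta_{n,i}:B_n\to B_{n-1}$, $0\le i\le n$, satisfying $\delta_{n-1,i}\delta_{n,j}=\delta_{n-1,j-1}\delta_{n,i}$ for $i<j$. Gluing simplices according to these maps gives the prototile space $|B|$, which has one open cell $|s|$ for each $s\in B_\bullet$.

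The shapes are specified by a homomorphism $\rho:C_1(B,\Z)\to E$ that kills boundaries. For $s\in B_n$, place vertex $0$ at the origin, and vertex $j$ at the image under $\rho$ of the edge from vertex $0$ to vertex $j$. These points are required to be affinely independent. They span an open simplex $\sigma_s\subset E$, and barycentric coordinates give a homeomorphism $\alpha_s:|s|\to\sigma_s$. Its inverse extends continuously to a map $\chi_s:\overline{\sigma}_s\to|B|$. Since $\rho$ kills boundaries, the face of $\sigma_s$ opposite to vertex $i$ is
\[
t_{s,i}+\sigma_{\delta_{n,i}s},
\]
with the order of vertices preserved. The vector $t_{s,i}$ is vertex $1$ of $\sigma_s$ if $i=0$, and is zero otherwise.

\begin{definition}
An \emph{isometric winding} is a continuous map $f:E\to|B|$ which is a covering over every cell $|s|$, and for which $\alpha_s\circ f$ is a translation on each connected component of $f^{-1}(|s|)$.
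\end{definition}

These components have the form $y+\sigma_s$ and are called the tiles of type $s$. Tiles of all dimensions together partition $E$. We record their positions in the sets
\[
\Lambda_s(f)=\{y\in E : y+\sigma_s\text{ is a tile of type }s\}.
\]
An atomic site is a point $x\in|B|$. If $x\in|s|$, the corresponding atoms occupy the set
\begin{equation}
\label{eq:fiber}
f^{-1}(x)=\Lambda_s(f)+\alpha_s(x).
\end{equation}

The tiles form an ordinary face-to-face triangulation of $E$. This means the following (the routine verification is in the Appendix).
\begin{itemize}
\item[(a)] If $y+\sigma_s$ is a tile of type $s\in B_n$, then $f(y+u)=\chi_s(u)$ for $u\in\overline{\sigma}_s$, and the $i$-th face of this tile is a tile of type $\delta_{n,i}s$.
\item[(b)] The closed $d$-tiles cover $E$, and a unit ball meets a bounded number of tiles.
\item[(c)] Every $(d-1)$-tile is a face of exactly two $d$-tiles, one on each side.
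\end{itemize}

\section{Partial diffraction amplitudes}
\label{sec:partial}

The rigorous substitute for (\ref{eq:naive}) comes from Dworkin's dynamical approach \cite{Dw,DM}. Translations act on windings by $(T_tf)(y)=f(y-t)$. Let $\X$ be the hull of a winding, that is, the closure of its orbit in the compact-open topology. By finite local complexity, its points are again windings. Let $\mu$ be any invariant probability measure on $\X$; ergodicity is not assumed. Translations act unitarily on $L^2(\X,\mu)$ by $(T_th)(f)=h(T_{-t}f)$, and the inner product is antilinear in its first argument. Let $\mathcal{E}\subset E^*$ be the set of eigenvalues of this action, which contains all Bragg peaks. For $k\in\mathcal{E}$, fix any normalized eigenfunction:
\[
T_t\psi_k=\exp(2\pi\ii k\cdot t)\,\psi_k\qquad(t\in E).
\]

For a site $x$ and a Schwartz function $\varphi$ on $E$, define $\Gamma_x(\varphi)\in L^2(\X,\mu)$ by
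\[
\Gamma_x(\varphi)(f)=\sum_{y\in f^{-1}(x)}\varphi(-y).
\]
The form $\langle\Gamma_x(\varphi_1),\Gamma_x(\varphi_2)\rangle$ is continuous, positive semi-definite and translation invariant. By the Bochner--Schwartz theorem \cite[Chapter II.3]{GV}, any such form equals $\int\overline{\widehat{\varphi}_1}\,\widehat{\varphi}_2\dd\zeta_x$ for a positive tempered measure $\zeta_x$ on $E^*$. Thus $\widehat{\varphi}\mapsto\Gamma_x(\varphi)$ extends to an isometry $\Theta_x:L^2(E^*,\zeta_x)\to L^2(\X,\mu)$.

\begin{definition}
The \emph{partial diffraction amplitude} at $k\in\mathcal{E}$ is the function on $|B|$ given by $a_k(x)=\langle\psi_k,\Theta_x1_{\{k\}}\rangle$.
\end{definition}

This is the function of \cite[Proposition 2]{KK}. Several sites $x_1,\dots,x_m$ are treated at once there, and $\Theta_{x_p}g$ is written $\Theta(g\otimes e_p)$.

Choose Schwartz functions $\varphi_N$ such that $0\le\widehat{\varphi}_N\le1$, $\widehat{\varphi}_N(k)=1$, and $\widehat{\varphi}_N$ is supported within distance $1/N$ of $k$. By dominated convergence, $\widehat{\varphi}_N\to1_{\{k\}}$ in every $L^2(E^*,\zeta_x)$, so
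\begin{equation}
\label{eq:limit}
a_k(x)=\lim_{N\to\infty}\langle\psi_k,\Gamma_x(\varphi_N)\rangle.
\end{equation}
The same limit makes sense for other point sets. Let $1_{\Lambda_s+u}$ denote the function of $(f,y)\in\X\times E$ equal to $1$ if $y\in\Lambda_s(f)+u$ and to $0$ otherwise. For a finite linear combination $w$ of such functions, put
\[
A_k(w)=\lim_{N\to\infty}\int_{\X}\overline{\psi_k(f)}\,\sum_{y\in E}w(f,y)\,\varphi_N(-y)\dd\mu(f).
\]

\begin{proposition}
\label{prop:A}
This limit exists and is linear in $w$. There are numbers $b_s$, $s\in B_\bullet$, such that
\[
A_k(1_{\Lambda_s+u})=b_s\,\ek(u)\quad(u\in E),\qquad
a_k(x)=b_s\,\ek(\alpha_s(x))\quad(x\in|s|).
\]
\end{proposition}

\begin{proof}
Fix $s$ and let $F_{N,u}(f)=\sum_{y\in\Lambda_s(f)+u}\varphi_N(-y)$. Since $\Lambda_s(T_uf)=\Lambda_s(f)+u$, we have $F_{N,u}=T_{-u}F_{N,0}$, whence
\[
\langle\psi_k,F_{N,u}\rangle=\langle T_u\psi_k,F_{N,0}\rangle=\ek(u)\,\langle\psi_k,F_{N,0}\rangle.
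\]
For $u=\alpha_s(x)$ the left-hand side tends to $a_k(x)$, by (\ref{eq:fiber}) and (\ref{eq:limit}). Hence $b_s=\lim_N\langle\psi_k,F_{N,0}\rangle$ exists, and all the assertions follow.
\end{proof}

\section{The constraints at one Bragg peak}
\label{sec:single}

Let $Y_s$ be the function on $|B|$ equal to $\ek(\alpha_s(x))$ on $|s|$ and to zero elsewhere. The chain complex $\mathcal{F}_{(k)}$ of \cite{KK} has the basis $\{Y_s:s\in B_n\}$ in degree $n$, and its boundary operator is
\begin{equation}
\label{eq:boundary}
\partial_nY_s=\sum_{i=0}^n(-1)^i\,\ek(t_{s,i})\,Y_{\delta_{n,i}s}.
\end{equation}

Fix a non-zero constant $d$-form $\Omega$ on $E$, and put
\[
[P_0,\dots,P_d]=\Omega(P_1-P_0,\dots,P_d-P_0).
\]
This expression is alternating in the $d+1$ points and affine in each. If $P_0,\dots,P_d$ are the ordered vertices of a tile of type $s\in B_d$, the orientation of $s$ is $\mathfrak{S}(s)=\sgn[P_0,\dots,P_d]$. Moving $P_i$ to the front gives
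\begin{equation}
\label{eq:sign}
(-1)^i\,\mathfrak{S}(s)=\sgn[P_i,Q_1,\dots,Q_d],
\end{equation}
where $Q_1,\dots,Q_d$ are the ordered vertices of the $i$-th face. So the sign $(-1)^i\mathfrak{S}(s)$ tells on which side of this face the tile lies. Finally, let $\mathfrak{s}$ be the function on $|B|$ equal to $\mathfrak{S}(s)$ on each $d$-cell $|s|$ and to zero on the other cells.

\begin{theorem}[{\cite[Theorem 1]{KK}}]
\label{thm:main}
For every $k\in\mathcal{E}$, the function $\mathfrak{s}a_k$ is a $d$-chain of $\mathcal{F}_{(k)}$, and
\[
\partial_d(\mathfrak{s}a_k)=0.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:A}, $\mathfrak{s}a_k=\sum_{s\in B_d}\mathfrak{S}(s)\,b_sY_s$. By (\ref{eq:boundary}) and the same proposition, the coefficient of $Y_r$ in its boundary, for $r\in B_{d-1}$, is $A_k(w_r)$, where
\begin{equation}
\label{eq:w}
w_r=\sum_{(s,i)\,:\,\delta_{d,i}s=r}(-1)^i\,\mathfrak{S}(s)\,1_{\Lambda_s+t_{s,i}}.
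\end{equation}
But $w_r=0$. Indeed, by (a), $w_r(f,z)$ vanishes unless $z+\sigma_r$ is a tile of type $r$. In that case it is the sum of the signs (\ref{eq:sign}) over the $d$-tiles having $z+\sigma_r$ as a face. By (c) there are two of these, on opposite sides, so their signs cancel.
\end{proof}

The first corollary also concerns sites on cells of lower dimension. These are handled all at once by assigning each point of $E$ to the tile it enters when pushed in a generic direction, a device familiar from half-open decompositions of polyhedra \cite{KV}. Fix $v\in E$ parallel to no $(d-1)$-dimensional face of any $\sigma_s$, $s\in B_d$, and set
\[
U_s(x)=\{u\in\overline{\sigma}_s:\ \chi_s(u)=x,\ \ u+\varepsilon v\in\sigma_s\text{ for all small }\varepsilon>0\}.
\]
This set is finite, because $\chi_s$ is injective on each open face.

\begin{proposition}
\label{prop:lower}
For every $x\in|B|$ and $k\in\mathcal{E}$,
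\[
a_k(x)=\sum_{s\in B_d}b_s\sum_{u\in U_s(x)}\ek(u).
\]
\end{proposition}

\begin{proof}
Let $z\in E$. By (b) and the choice of $v$, the segment from $z$ to $z+v$ meets the boundaries of $d$-tiles in finitely many points. Hence the points $z+\varepsilon v$, for small $\varepsilon>0$, lie in a single $d$-tile $y+\sigma_s$, and $f(z)=\chi_s(z-y)$ by (a). It follows that $f^{-1}(x)$ is the disjoint union of the sets $\Lambda_s(f)+u$ with $s\in B_d$ and $u\in U_s(x)$. Apply $A_k$.
\end{proof}

Thus the vector $(a_k(x_1),\dots,a_k(x_m))$ is the image of the cycle $\mathfrak{s}a_k$ under a linear map that depends neither on the hull nor on $\mu$ or $\psi_k$. As there are no chains of degree $d+1$, the space of $d$-cycles is $H_d(\mathcal{F}_{(k)})$, and we obtain:

\begin{corollary}[{\cite[Corollary 1]{KK}}]
\label{cor:count}
The amplitudes of any $m$ sites satisfy at least $m-\dim H_d(\mathcal{F}_{(k)})$ independent linear relations.
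\end{corollary}

\section{Bragg peaks in a linear subspace}
\label{sec:subspace}

We now let $k$ vary in a linear subspace $V\subset E^*$, and regard vectors of $E$ as linear functions on $V$. As in \cite{KK}, $B$ is taken to be connected. Let $L_V\subset V^*$ be the group formed by the images under $\rho$ of the $1$-cycles of $B$. It is finitely generated, so the group ring $\Z[L_V]$ is Noetherian. By linear independence of characters, we may identify this ring with the ring of functions on $V$ given by finite sums
\[
k\mapsto\sum_{l\in L_V}C_l\,\ek(l),\qquad C_l\in\Z.
\]

For each $s\in B_\bullet$, choose a $1$-chain leading from a fixed base vertex to vertex $0$ of $s$, and let $h_s$ be its image under $\rho$. Then
\begin{equation}
\label{eq:l}
l_{s,i}=h_s+t_{s,i}-h_{\delta_{n,i}s}
\end{equation}
is the image of a $1$-cycle, and so defines an element of $L_V$. The module $\mathcal{G}_V$ of \cite{KK} is the free $\Z[L_V]$-module on $B_\bullet$ whose boundary operator is given by (\ref{eq:boundary}) with $l_{s,i}$ in place of $t_{s,i}$. Let $G$ be the matrix of this operator in degree $d$, and $D(k)$ the corresponding matrix for $\mathcal{F}_{(k)}$. By (\ref{eq:l}),
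\begin{equation}
\label{eq:gauge}
G_{rs}(k)=\ek(-h_r)\,D_{rs}(k)\,\ek(h_s).
\end{equation}
Let $J$ be any finite generating set of the $d$-cycles of $\mathcal{G}_V$, that is, of the solutions $j=(j_s)\in\Z[L_V]^{B_d}$ of $Gj=0$.

\begin{proposition}
\label{prop:cramer}
There is a closed nowhere dense set $Z\subset V$ such that, for $k\in V\setminus Z$, the $d$-cycles of $\mathcal{F}_{(k)}$ are spanned by the chains $\sum_{s\in B_d}j_s(k)\,\ek(h_s)\,Y_s$, $j\in J$.
\end{proposition}

\begin{proof}
By (\ref{eq:gauge}), it suffices to show that the vectors $j(k)$ span $\ker G(k)$. Let $\kappa$ be the largest rank of $G(k)$ for $k\in V$. Choose a $\kappa\times\kappa$ minor $\Delta$ of $G$ that is not identically zero, and let $I\subset B_d$ be its set of columns ($\Delta=1$ if $\kappa=0$). Since $\Delta$ is real analytic, its zero set $Z$ is closed and nowhere dense.

For $s\in B_d\setminus I$, take the submatrix of $G$ with the rows of $\Delta$ and the columns $I\cup\{s\}$. Its maximal minors, with alternating signs and completed by zeros, form a vector $\xi^s\in\Z[L_V]^{B_d}$ whose $s$-th entry is $\pm\Delta$. Up to sign, each entry of $G\xi^s$ is either a minor of $G$ of order $\kappa+1$ or a determinant with a repeated row. Hence $G\xi^s=0$, and $\xi^s$ is a combination of elements of $J$. For $k\notin Z$, the matrix $G(k)$ has rank $\kappa$. The $\#B_d-\kappa$ vectors $\xi^s(k)$ are then independent, as their entries outside $I$ show. They therefore span $\ker G(k)$, and so do the $j(k)$.
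\end{proof}

Combining Theorem \ref{thm:main} with Propositions \ref{prop:lower} and \ref{prop:cramer} gives the second main result of \cite{KK}.

\begin{corollary}[{\cite[Corollary 2]{KK}}]
\label{cor:smooth}
Given sites $x_1,\dots,x_m$, define smooth functions $\mathfrak{a}_j:V\to\C^m$, $j\in J$, by their components
\[
\mathfrak{a}_{j,p}(k)=\sum_{s\in B_d}\mathfrak{S}(s)\,j_s(k)\sum_{u\in U_s(x_p)}\ek(h_s+u).
\]
For every $k\in\mathcal{E}\cap V$ outside the nowhere dense set $Z$, the vector $(a_k(x_1),\dots,a_k(x_m))$ lies in the span of the $\mathfrak{a}_j(k)$.
\end{corollary}

These functions have the form stated in \cite{KK}. Suppose that $x_p\in|r|$, and put $y_p=h_r+\alpha_r(x_p)$. Any $u\in U_s(x_p)$ lies on a face of $\sigma_s$ of type $r$. Adding up (\ref{eq:l}) along a sequence of face maps leading to that face shows that $h_s+u\in y_p+L_V$. So $\mathfrak{a}_{j,p}$ is a finite integer combination of exponentials $\ek(l+y_p)$ with $l\in L_V$.

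\section{Example}
\label{sec:example}

Consider a tiling of the line by two kinds of intervals, of lengths $v_1$ and $v_2$, with left endpoints forming the sets $\Lambda_1$ and $\Lambda_2$. The vanishing of (\ref{eq:w}) says that the left endpoints and the right endpoints are the same points:
\[
1_{\Lambda_1}+1_{\Lambda_2}=1_{\Lambda_1+v_1}+1_{\Lambda_2+v_2}.
\]
Applying $A_k$ gives
\[
\bigl(1-\ek(v_1)\bigr)\,b_1+\bigl(1-\ek(v_2)\bigr)\,b_2=0.
\]
A site $x_p$ at distance $u_p$ from the left end of the $p$-th interval has $a_k(x_p)=b_p\,\ek(u_p)$. We thus recover the constraint for binary patterns found in \cite[Section 6.1]{KK}.

\section{Conclusions and discussion}

The cycle condition is the image, under the functional $A_k$, of the identity $w_r=0$. That identity holds in each individual tiling and involves no wave vector, eigenfunction or measure. The dynamical system serves only to provide a linear functional which turns a shift by $u$ into the factor $\ek(u)$.

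Any other functional with this property obeys the same constraints. In particular, suppose that for one winding $f$ and one $k\in E^*$ the limits (\ref{eq:naive}) exist for the sets $\Lambda_s(f)$, $s\in B_d$. Shifting the ball by a fixed vector changes only $O(R^{d-1})$ terms of the sum, so these limits have the required property. The theorem and both corollaries then hold for them, with the same proofs and without any invariant measure.

\section*{Appendix}

We derive the properties (a)--(c) of Section \ref{sec:model} from the definition of a winding.

(a) The equality $f(y+u)=\chi_s(u)$ holds on $\sigma_s$, and extends to $\overline{\sigma}_s$ by continuity. The open $i$-th face of the tile is therefore mapped into $|\delta_{n,i}s|$. Being connected, it lies in one tile of type $\delta_{n,i}s$. Both sets are translates of $\sigma_{\delta_{n,i}s}$, so they coincide.

(b) The $d$-tiles are disjoint and have finitely many shapes. By comparing volumes, a unit ball meets a bounded number of their closures, and so the union of these closures is closed. The tiles of a given type are the sheets of a covering whose total space is a subset of $E$, so there are countably many. The tiles of dimension less than $d$ thus form a null set, and the closed $d$-tiles cover $E$. By (a), every tile is then a face of a $d$-tile, which gives the bound for tiles of all dimensions.

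(c) Let $z$ belong to a $(d-1)$-tile $\tau$. By (b), a small ball about $z$ is covered by the closed $d$-tiles containing $z$. By (a), each of them has $\tau$ as a face, so near $z$ it is one of the two half-spaces bounded by the hyperplane of $\tau$. Since their interiors are disjoint, each half-space occurs exactly once.

\begin{thebibliography}{10}

\bibitem{KK}
P.~Kalugin and A.~Katz.
\newblock Constraints on pure point diffraction on aperiodic point patterns of finite local complexity.
\newblock arXiv:2107.05671, 2021.

\bibitem{BBG}
J.~Bellissard, R.~Benedetti, and J.-M. Gambaudo.
\newblock Spaces of tilings, finite telescopic approximations and gap-labeling.
\newblock {\em Communications in Mathematical Physics}, 261:1--41, 2006.

\bibitem{CGG}
J.-R. Chazottes, J.-M. Gambaudo, and F.~Gautero.
\newblock Tilings of the plane and Thurston semi-norm.
\newblock arXiv:1205.5118, 2012.

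\bibitem{RS}
D.~Ruelle and D.~Sullivan.
\newblock Currents, flows and diffeomorphisms.
\newblock {\em Topology}, 14:319--327, 1975.

\bibitem{Kol}
M.~N. Kolountzakis.
\newblock The study of translational tiling with Fourier analysis.
\newblock arXiv:math/0304005, 2003.

\bibitem{KK19}
P.~Kalugin and A.~Katz.
\newblock Robust minimal matching rules for quasicrystals.
\newblock {\em Acta Crystallographica Section A}, 75(5):669--693, 2019.

\bibitem{Dw}
S.~Dworkin.
\newblock Spectral theory and x-ray diffraction.
\newblock {\em Journal of Mathematical Physics}, 34(7):2965--2967, 1993.

\bibitem{DM}
X.~Deng and R.~V. Moody.
\newblock Dworkin's argument revisited: point processes, dynamics, diffraction, and correlations.
\newblock {\em Journal of Geometry and Physics}, 58(4):506--541, 2008.

\bibitem{GV}
I.~M. Gel'fand and N.~Ya. Vilenkin.
\newblock {\em Generalized Functions, Volume 4: Applications of Harmonic Analysis}.
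\newblock Academic Press, 1964.

\bibitem{KV}
M.~K\"oppe and S.~Verdoolaege.
\newblock Computing parametric rational generating functions with a primal Barvinok algorithm.
\newblock {\em Electronic Journal of Combinatorics}, 15:R16, 2008.

\end{thebibliography}
\end{document}
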